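\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Exact Hausdorff measure of typical self-conformal sets]{The exact Hausdorff measure of typical self-conformal sets on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact Hausdorff gauge of the attractor of a typical smooth iterated function system on the line with overlaps. For a prevalent system with contraction rates below $1/2$ and conformal dimension $s\in(1/2,1)$, either the first level cylinders are disjoint, or the attractor has positive and finite Hausdorff measure in the gauge
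\[
r^s\Big(\log\log\frac1r\Big)^{\theta},\qquad \theta=\frac{\log 2}{\log\frac{2s}{2s-1}}.
\]
In the second case the largest number of cylinders of size $r$ meeting a ball of radius $r$ is comparable to $(\log(1/r))^\theta$. This is the precise rate at which the weak separation property fails.
\end{abstract}
\maketitle

\section{Informal Statement}

Let $\cS=(S_1,\dots,S_m)$, $m\ge2$, be an iterated function system (IFS) of smooth contractions of $X=[0,1]$ with non-vanishing derivatives. Denote its attractor by $\Lambda$ and its conformal dimension, the root of Bowen's equation, by $s$. For a word $w=w_1\dots w_n$ put $S_w=S_{w_1}\circ\dots\circ S_{w_n}$ and $w^-=w_1\dots w_{n-1}$. The system has
\begin{enumerate}[(i)]
\item the \texttt{Strong Separation Property (SSP)} if the sets $S_i(\Lambda)$ are pairwise disjoint;
\item the \texttt{Weak Separation Property (WSP)} if the cardinalities of the sets
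\[
\Phi(x,r)=\{S_w|_\Lambda:\ \operatorname{diam}S_w(\Lambda)\le r<\operatorname{diam}S_{w^-}(\Lambda),\ S_w(\Lambda)\cap B(x,r)\ne\emptyset\}
\]
are bounded over $x\in\Lambda$ and $r>0$.
\end{enumerate}

Under the SSP we have $0<\cH^s(\Lambda)<\infty$. B\'ar\'any, Kolossv\'ary, Rams and Simon \cite{BKRS} showed that a topologically generic system without the SSP does not have the WSP either. For $s<1$ it follows that its attractor has zero Hausdorff measure in its dimension, and that its Assouad dimension is $1$. This leaves two questions. How fast does $\#\Phi(x,r)$ grow? Which gauge should replace $r^s$? We answer both for systems which are typical in the measure theoretic sense.

\medskip
\noindent{\bf Informal statement.} For almost every system with $1/2<s<1$, failure of the SSP implies
\[
\sup_{x}\#\Phi(x,r)\asymp\Big(\log\frac1r\Big)^{\theta}
\qquad\text{and}\qquad 0<\cH^{\varphi}(\Lambda)<\infty,
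\]
where
\begin{equation}\label{eq:gauge}
\varphi(r)=r^s\Big(\log\log\frac1r\Big)^{\theta},\qquad
\theta=\theta(s)=\frac{\log2}{\log\frac{2s}{2s-1}} .
\end{equation}
The exponent depends on the system only through $s$. It increases from $0$ to $1$ as $s$ goes from $1/2$ to $1$.

\section{Further motivation and main results}

Peres, Simon and Solomyak \cite{PSS} proved that in transversal self-similar families of dimension less than one, almost every overlapping attractor has zero Hausdorff measure and positive packing measure. The link with the WSP for self-conformal sets is due to Angelevska, K\"aenm\"aki and Troscheit, following \cite{FF,FHOR} in the self-similar case.

\begin{theorem}[\cite{AKT}]\label{thm:AKT}
Let $\Lambda\subset\R$ be a self-conformal set which is not a singleton, with $\dim_{\rm H}\Lambda<1$. If the WSP fails, then $\cH^{\dim_{\rm H}\Lambda}(\Lambda)=0$ and $\dim_{\rm A}\Lambda=1$.
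\end{theorem}

Since \cite{BKRS} there has been much progress on dimension. Rapaport \cite{Rap} computed it for exponentially separated analytic systems; see \cite{BKT,Kae} for that condition. The exact overlaps conjecture for self-similar measures on the line was proved in \cite{KK,OAI}, and Simon and Xiao \cite{SX} studied the number of codings of points in self-similar sets. These works do not concern the correction to $r^s$. Gauges with an iterated logarithm are classical for Brownian paths \cite{CT} and for random recursive constructions \cite{GMW}, where new randomness enters at every location and scale. Here the same $m$ maps are used throughout, and the correction comes from the overlaps alone. We do not know of an earlier explicit gauge of this kind for overlapping self-conformal sets.

\subsection{Prevalent self-conformal IFSs on the line}

\begin{definition}
Fix $m\ge2$ and $\gamma\in\{2,3,\dots,\infty\}$. Let $\Theta$ be the open set of those $\cS\in\mathcal C^\gamma(X)^m$ for which $S_i(X)\subset(0,1)$ and $0<|S_i'|<1/2$ for all $i$.

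A Borel subset of $\mathcal C^\gamma(X)^m$ is \texttt{shy} if some compactly supported probability measure gives zero mass to all its translates. A property is \texttt{prevalent} in $\Theta$ if it fails only on a shy subset.
\end{definition}

This is the notion of ``almost every'' of Hunt, Sauer and Yorke \cite{HSY}. Countable unions of shy sets are shy, and shy sets have empty interior.

\begin{theorem}\label{thm:main}
The following holds for a prevalent $\cS\in\Theta$. If $s<1/2$, then $\cS$ has the SSP. If $1/2<s<1$, then either $\cS$ has the SSP, or, with $\varphi$ and $\theta$ from \eqref{eq:gauge},
\[
0<\cH^\varphi(\Lambda)<\infty\qquad\text{and}\qquad
\sup_{x\in\Lambda}\#\Phi(x,r)\asymp\Big(\log\frac1r\Big)^\theta\quad\text{as }r\to0 .
\]
\end{theorem}

The case $s<1/2$ is a standard consequence of transversality. The proof of the main case also gives the following. Here $N_r$ is the covering number by balls of radius $r$.

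\begin{cor}\label{cor:main}
For a prevalent $\cS\in\Theta$ with $1/2<s<1$, no point has more than $1/(1-s)$ codings, and
\[
N_r(\Lambda\cap B(x,R))\le C\,(R/r)^s\,(\log(1/R))^\theta\qquad(0<r<R<1/2).
\]
Thus the Assouad spectrum of $\Lambda$ is constant and equal to $s$, although $\dim_{\rm A}\Lambda=1$ when the SSP fails.
\end{cor}

\begin{remark}
The bound $1/2$ on the derivatives provides transversality, as for the translation families in \cite{BKRS}. We use two derivatives, whereas \cite{BKRS} works in $\mathcal C^{1+\alpha}$. We also use local perturbations, so we make no claim about finite dimensional families such as the self-similar ones.
\end{remark}

\subsection{The exponent and the method}
Suppose that $N$ cylinders of size $e^{-n}$ pile up at $x$. There are about $e^{2sh}$ pairs of words $u,v$ with cylinders of size $e^{-h}$. We expect one of them to satisfy $|S_u(x)-S_v(x)|\le e^{-h-n}$ as soon as $2sh\ge h+n$. So $N$ can be doubled at the price of multiplying $n$ by $2s/(2s-1)$, which leads to $N\asymp n^\theta$. A typical coding contains a given word of length $n$ among its first $e^{O(n)}$ letters, and this produces the second logarithm in \eqref{eq:gauge}.

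Section~\ref{sec:lower} carries out the doubling. It uses the idea of Moreira and Yoccoz \cite{MY} of combining a Marstrand type estimate with many independent local perturbations, and a density point argument like the one in \cite{PSS}.

Sections~\ref{sec:trees} and \ref{sec:upper} show that no other arrangement does better. Perturbation by bumps was used for related purposes by Tsujii \cite{Tsu}. The difficulty here is that we must control all words, including those that repeat long pieces of each other, and the overlaps of such words are far from independent. This is resolved by the linear algebra in Lemma~\ref{lem:linear}. Section~\ref{sec:end} combines the two bounds.

\section{Preliminaries}

\subsection{The random system}
Fix a smooth $\psi:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and vanishes off $[-2,2]$. Given $\cS^0$, put
\[
S_i(x)=S_i^0(x)+\lambda_i+\sum_{l\ge l_0}\ \sum_{0\le q\le e^l+1}e^{-l^2}\big(\xi_{l,i,q}+\zeta_{l,i,q}\,(e^lx-q)\big)\psi(e^lx-q).
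\]
All the coefficients are independent. The $\lambda_i$ are uniform on a small interval around $0$, and the others are uniform on $[-1,1]$. We say that $\xi_{l,i,q}$ and $\zeta_{l,i,q}$ have \emph{level} $l$, \emph{letter} $i$ and \emph{centre} $qe^{-l}$. The law of the perturbation has compact support in $\mathcal C^\infty(X)^m$, and the perturbation can be made arbitrarily small in $\mathcal C^2$.

The properties in our results are Borel. By covering $\Theta$ with countably many small open sets, it suffices to prove them almost surely, for every $\cS^0$ such that all the resulting systems satisfy
\[
0<\beta\le|S_i'|\le\rho<1/2,\qquad |S_i''|\le C,\qquad S_i(X)\subset[2c_1,1-2c_1]
\]
with fixed positive constants. Put $D=\log(1/\beta)$. We also fix $1/2<s_0<s_1<1$. Until Section~\ref{sec:end}, ``almost surely'' means almost surely on the event $s_0<s<s_1$. Constants in almost sure statements may depend on $\cS$.

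\subsection{Symbolic notation}
Let $\sigma$ be the shift and $\Pi$ the natural projection. Put
\[
t(w)=-\log\|S_w'\|,\qquad W(t)=\{w:\ t(w^-)<t\le t(w)\}.
\]
The functions $\log|S_w'|$ are uniformly Lipschitz, so $t(uv)=t(u)+t(v)+O(1)$. For $x\in S_w(X)$ we also use the time
\[
t_x(w)=-\log|S_w'(S_w^{-1}x)|=t(w)+O(1),
\]
which is exactly additive. There is a shift invariant Gibbs probability measure $\nu$ with $\nu[w]\asymp e^{-st(w)}$, see \cite{Bow}. Hence $\#W(t)\asymp e^{st}$. Let $\mu=\Pi_*\nu$.

A change of the system by $\eps$ in $\mathcal C^1$ changes $S_w(x)$ and $s$ by $O(\eps)$, and $\log|S_w'(x)|$ by $O(\eps|w|)$. Changing all the coefficients of level $l$ amounts to $\eps=O(e^{l-l^2})$. We use this whenever we count words after conditioning on the other coefficients.

\subsection{Transversality}
For a word $w$ put $y_a=S_{\sigma^aw}(x)$. If $S_i$ is varied in the direction $g_i$, the derivative of $S_w(x)$ is
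\begin{equation}\label{eq:der}
\sum_{a\ge1}S_{w_1\dots w_{a-1}}'(y_{a-1})\,g_{w_a}(y_a).
\end{equation}
We call $y_a$ the \emph{argument} of the $a$-th letter. Let $u_1\ne v_1$. In the direction which raises $\lambda_{u_1}$ and lowers $\lambda_{v_1}$, the derivative of $S_u(x)-S_v(y)$ is therefore at least
\begin{equation}\label{eq:trans}
c_0=2-\frac{2\rho}{1-\rho}>0 .
\end{equation}
The same bound, times $e^{-l^2}$, holds for two coefficients $\xi$ of level $l$ and letters $u_1,v_1$, if their bumps equal $1$ at the arguments of the first letters. It follows from \eqref{eq:trans} that, conditionally on all $\xi,\zeta$ and on $\lambda$ lying in a cube of side $\delta$,
\begin{equation}\label{eq:prob}
\mathbb P\big(|S_u(x)-S_v(y)|\le r\big)\lesssim r/\delta .
\end{equation}
Infinite words are allowed here. If $\delta\le 1/n$, then $sn$ and the numbers $t(w)$ with $|w|=O(n)$ are constant on the cube up to $O(1)$.

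\section{Trees of overlapping cylinders}\label{sec:trees}

A \emph{$k$-tree of depth $n$} consists of $k$ words $w^1,\dots,w^k$ and a point $x\in\bigcap_iS_{w^i}(X)$ with $|t_x(w^i)-n|\le D+2$. We require that no word is a prefix of another and that their first letters are not all equal. A prefix $u$ at which the words branch in $d$ directions is given $d-1$ copies of the \emph{height} $n-t_x(u)$. This yields heights $n=\tau_1\ge\dots\ge\tau_{k-1}$. The \emph{surplus} of the tree $T$ is
\[
\operatorname{sur}(T)=sn-(1-s)(\tau_1+\dots+\tau_{k-1}).
\]
If all overlaps were independent, the expected number of trees with the shape of $T$ would be about $e^{\operatorname{sur}(T)}$.

\begin{prop}\label{prop:tree}
Almost surely, for every $k$ and $\eps>0$, all large $n$ and all $L\in\R$, at most $e^{L+\eps n}$ tuples of words occur in $k$-trees of depth $n$ with surplus at most $L$. In particular every such tree has surplus at least $-\eps n$.
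\end{prop}

We need three auxiliary results. Constants in this section may depend on $k$.

\subsection{Double points are sparse along orbits}
Call $y$ \emph{$n$-double} if, with $h=n^{1/4}$, it lies within $e^{-h}$ of both $S_u(X)$ and $S_v(X)$ for some $u,v\in W(h)$ with $u_1\ne v_1$.

\begin{fact}\label{fact:double}
There is $K$ such that almost surely, for all large $n$, all $x\in X$ and all $w$ with $|w|\le n^{1/12}$, the point $S_{\sigma^aw}(x)$ is $n$-double for at most $K$ values of $a\le|w|$.
\end{fact}

\begin{proof}
Let $l=\lfloor n^{1/10}\rfloor$. Suppose a double point lies within $200e^{-l}$ of the fixed point of $S_u$, where $1\le|u|\le n^{1/12}$. Then $|\Pi(u^\infty)-S_v(0)|\lesssim e^{-l}$ for some $v\in W(l)$ with $v_1\ne u_1$. By \eqref{eq:prob} this has probability at most $e^{(s_1-1)l+o(l)}$, so it does not happen for large $n$. Consequently the double points among $y_a=S_{\sigma^aw}(x)$ are $100e^{-l}$-separated.

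Suppose there are more than $K$ of them. Cut $w$ at the last one and append a word from $W(h)$ witnessing that it is double. Call the result $u$. For every double $y_a$ there is $v^a\in W(h)$, whose first letter differs from that of $\sigma^au$, such that
\[
G_a:=S_{\sigma^au}(0)-S_{v^a}(0)=O(e^{-h}).
\]
To $G_a$ attach the direction given by two coefficients of level $l$, as after \eqref{eq:trans}. By the separation of the $y_a$, each term of \eqref{eq:der} is affected by at most one of these directions. Fix $k_0>2/(1-s_1)$ and then a large $M$. The first $M$ letters of the two words in $G_a$ are affected by at most $2M$ directions. So if $K\ge(4M+1)k_0$, we can keep $k_0$ indices such that the first $M$ letters in each $G_a$ are unaffected by the other retained directions.

Condition on everything except level $l$. Divided by $e^{-l^2}$, the Jacobian of the retained $G_a$ has diagonal entries at least $c_0$ and other entries $O(2^{-M})$, for all values of the coefficients of level $l$. The $k_0$ inequalities therefore have probability $O(e^{k_0(l^2-h)})$. There are $e^{(k_0+1)sh+o(h)}$ choices of the words, indices and directions. Since $l^2=o(h)$, the Borel--Cantelli lemma finishes the proof.
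\end{proof}

\subsection{A first moment bound}
For the rest of this section put $\ell=\lceil(\log n)^2\rceil$, $l=\lceil n^{1/3}\rceil$ and $\delta=e^{-l}$. A \emph{family of height $h\le n$} is a tuple $F$ of at most $k$ words $w$ with $t(w)=h+O(1)$ whose intervals $S_w(X)$ have a common point. Its \emph{complexity} is
\[
E(F)=\sum_\omega-\log|S_{\omega_1}'(S_{\sigma\omega}(0))|,
\]
where $\omega$ runs over the distinct subwords of length $\ell$ of the words in $F$.

For a fixed system, at most $e^{sE+o(n)}$ tuples of words have complexity at most $E$. To see this, parse the words one after another as Ziv and Lempel do \cite{ZL}. If the next $\ell$ letters have already appeared from an earlier position, record a pointer and advance by $\ell$. Otherwise record one letter. There are $O(n/\ell)$ pointers, which can be chosen in $e^{o(n)}$ ways. The recorded letters form $O(n/\ell)$ runs, whose values of $t$ add up to at most $E+o(n)$. The bound follows from $\#W(t)\asymp e^{st}$.

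A position in a word \emph{visits} a coefficient of level $l$ if it has the same letter and its argument is within $3\delta$ of the centre. A \emph{certificate} for $F$ consists of $d\ge0$ coefficients $\xi^1,\dots,\xi^d$ of level $l$ and times $t_1,\dots,t_d\in[0,h]$ such that
\begin{enumerate}[(i)]
\item no position following a prefix $u$ with $t(u)<t_i-\frac12\log n$ visits $\xi^i$;
\item the matrix with rows indexed by $w\in F$, and with columns $\mathbf 1$ and $e^{l^2+t_i}\,\partial S_w(0)/\partial\xi^i$, has a minor of order $d+1$ of modulus at least $1/n$.
\end{enumerate}
Let $R(F)$ be the infimum of $sE(F)-\sum_i(h-t_i)$ over all certificates.

\begin{lemma}\label{lem:first}
Almost surely, for every $k$ and $\eps>0$, all large $n$ and all $L$, there are at most $e^{L+\eps n}$ families with $R(F)\le L$.
\end{lemma}

\begin{proof}
Condition on everything except level $l$. Then $sE(F)$ is determined up to $o(1)$. Fix words and a certificate which is valid for some value of the remaining coefficients. By (i) and \eqref{eq:der}, the entries of the matrix are $O(\sqrt n)$ and vary by at most $e^{-l^2/2}$. Take the $d+1$ words in the minor and subtract the value $S_w(0)$ of one of them from those of the others. As a function of the variables $e^{-l^2-t_i}\xi^i$, this gives a map into $\R^d$ which is bi-Lipschitz with constant $n^{O(1)}$. It is $O(e^{-h})$ with probability at most $\exp(o(n)-\sum_i(h-t_i))$.

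After rounding the times, there are $e^{o(n)}$ choices of a certificate. So the expected number of families with $R(F)\le L$ is at most $e^{L+o(n)}$. Only integers $L=O(n)$ matter, and Markov's inequality and the Borel--Cantelli lemma apply.
\end{proof}

\subsection{A lemma in linear algebra}
Repetitions in the words reduce their complexity, but they also reduce the rank in (ii). The next lemma shows that the first effect compensates for the second.

Let $A_0,A_1,\dots,A_Q$ be the levels of a finite rooted tree in which all leaves lie in $A_Q$ and $\#A_1\ge2$. Suppose each level is partitioned into \emph{classes}. For a set $B\subset A_i$ of at least two siblings and $j\ge i$, let $B_j$ be the set of descendants of $B$ in $A_j$. Suppose that for each such $B$ we are given
\begin{itemize}
\item a non-constant real function on $B$;
\item for every $j\ge i$, some number $f_j(B)$ of non-zero real functions on $B_j$, supported in distinct classes. We call them \emph{columns}.
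\end{itemize}
Functions are lifted from vertices to their descendants. Let $V_j(B)\subset\R^{B_j}$ be spanned by $\mathbf 1$, the non-constant function, and the columns of the levels $i,\dots,j$. Put
\[
\Gamma(B,J)=\sum_{j=i}^J\big(\dim V_j(B)-1-sf_j(B)\big).
\]

\begin{lemma}\label{lem:linear}
If $M\ge0$ and $\Gamma(B,J)\le M$ for all $B$ and $J$, then
\[
\sum_{j=1}^Q\big((1-s)\#A_j-1\big)\le\Gamma(A_1,Q)+M\,\#A_Q .
\]
\end{lemma}

\begin{proof}
Let $\pi:\R^{A_j}\to\R^{A_{j-1}}$ be summation over children. A \emph{chain} $U$ is a sequence of subspaces $U_j\subset\R^{A_j}$ with $U_0=0$ and $\pi U_j\subset U_{j-1}$. Define
\[
\Delta(U)=\sum_j\Big(\dim U_j-s\sum_{K}\dim(U_j|_K)\Big),\qquad b(U)=\sum_{j\ge1}\dim\ker(\pi|_{U_j}),
\]
where $K$ runs over the classes of $A_j$. We claim that each $U\ne0$ contains a chain $U'$ with
\begin{equation}\label{eq:step}
b(U')<b(U),\qquad \Delta(U)\le\Delta(U')+\Gamma(B,J)\quad\text{for some }B,J.
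\end{equation}

Let $i$ be the first level with $U_i\ne0$. Elements of $U_i$ sum to zero over the children of each vertex. So there is a set $B$ of at least two siblings whose coordinate functionals on $U_i$ form a minimal dependent set. Write the relation as $\sum_{z\in B}c_z\phi(z)=0$, where all $c_z\ne0$, and lift $c$ to the descendants of $B$. Put
\[
P_j=\{c\,\phi|_{B_j}:\phi\in U_j\}.
\]
Then $P_j\perp\mathbf 1$ for all $j\ge i$, and $P_i=\mathbf 1^\perp$ by minimality.

Write $V_j=V_j(B)$. The nowhere vanishing functions are dense in $V_j$, because $\mathbf 1\in V_j$. For such a function $h$ consider the linear map
\begin{equation}\label{eq:map}
V_j\to P_j^*,\qquad v\mapsto\langle v/h,\,\cdot\,\rangle .
\end{equation}
Let $r_j$ be its rank for generic $h$. We have $r_i>0$, since $\dim V_i\ge2$. Let $J$ be maximal with $r_i,\dots,r_J>0$.

Call a column of level $j$ \emph{silent} if it lies in the kernel of \eqref{eq:map} for all $h$, and let $g_j$ be the number of silent columns. They are linearly independent, as their supports are disjoint. For $j\le J$ they span a proper subspace of $V_j$, which does not contain a generic $h$. But $h$ is in the kernel as well, because $P_j\perp\mathbf 1$. Hence
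\begin{equation}\label{eq:rank}
r_j\le\dim V_j-1-g_j\qquad(i\le j\le J).
\end{equation}

Set $U_j'=U_j$ for $j>J$. By downward induction on $j\in[i,J]$ we show the following. For \emph{every} nowhere vanishing $h\in V_j$ there are subspaces $U_a'\subset U_a$, $j\le a\le J$, such that
\begin{enumerate}[(a)]
\item $\pi U'_{a+1}\subset U'_a$ whenever $a<Q$, and $U'_a$ has codimension $r_a$ in $U_a$;
\item $\dim(U_a'|_K)<\dim(U_a|_K)$ for each class $K$ carrying a non-silent column of level $a$;
\item $c\,\phi|_{B_j}\perp V_j/h$ for all $\phi\in U_j'$.
\end{enumerate}
Suppose first that $h$ is generic. Let $U'_j$ be the largest subspace satisfying (c). It has codimension $r_j$. It satisfies (b), since a non-silent column gives a non-zero functional on $U_j|_K$ which vanishes on $U_j'|_K$. If $j<J$, we get the later spaces by applying the induction hypothesis to the lift of $h$ to $V_{j+1}$; then (c) at level $j+1$ gives $\pi U_{j+1}'\subset U'_j$. If $j=J<Q$, this inclusion follows from $r_{J+1}=0$. Conditions (a)--(c) are closed and Grassmannians are compact, so a general $h$ is obtained by a limit. This completes the induction.

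We get a chain $U'\subset U$ with $U_i'\ne U_i$, and so $b(U')<b(U)$. By \eqref{eq:rank} and $s<1$,
\[
\Delta(U)-\Delta(U')\le\sum_{j=i}^J\big(r_j-s(f_j(B)-g_j)\big)\le\Gamma(B,J).
\]
This proves \eqref{eq:step}.

Now start with the chain of all functions with sum zero. It has $b(U)=\#A_Q-1$ and $\Delta(U)\ge\sum_j((1-s)\#A_j-1)$. In the first step $B=A_1$ and $r_j=\dim V_j-1>0$ for all $j$, so $J=Q$. After fewer than $\#A_Q$ steps we reach the zero chain.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tree}}
Fix a system satisfying Fact~\ref{fact:double} and Lemma~\ref{lem:first}. By that lemma it suffices to show $R(T)\le\operatorname{sur}(T)+o(n)$, uniformly over $k$-trees. So take any sequence of $k$-trees $T$ with $n\to\infty$, fix $\eps>0$, and let $Q$ be large in terms of $k$ and $\eps$. We show that along a subsequence
\begin{equation}\label{eq:goal}
R(T)\le\operatorname{sur}(T)+O(\eps n).
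\end{equation}

\emph{Step 1. Choice of $Q$ times.}
The $a$-th position of $w^i$ occupies the time interval from $t_x(w^i_1\dots w^i_{a-1})$, included, to $t_x(w^i_1\dots w^i_a)$, excluded. So each word has a \emph{current position} at time $t$. Order the positions by the right endpoints of their intervals, breaking ties by $i$.

Let $I$ be a set of at least two of the words. Consider only the positions in these words which lie after their longest common prefix. Call such a position \emph{new for $I$} if the $\ell$ letters starting there do not start at an earlier such position. Let $f_I(t)$ be the number of words in $I$ whose current position at time $t$ is new for $I$.

Call a time $t$ \emph{good} if
\begin{enumerate}[(1)]
\item it is at distance at least $\sqrt n$ from all branching times and all multiples of $n/Q$;
\item in each word, none of the next $3\ell$ positions has an $n$-double argument;
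\item no maximal agreement of length at least $\ell$ between subwords of two of the $w^i$ begins at a pair of positions whose times are both within $\ell^{1/4}$ of $t$.
\end{enumerate}
The other times have measure $o(n)$. For (2) this is Fact~\ref{fact:double}. For (3), fix two words and consider the long agreements which begin, with a time lag $O(\ell^{1/4})$, in a given block of $\ell/2$ positions of the first word. All of them are still in force at the end of the block. They have distinct shifts, and their lags there are $O(\ell^{1/4})$ by bounded distortion. So there are $O(\ell^{1/4})$ of them, and (3) excludes measure $O(n\ell^{-1/2})$.

Choose $t_j$ independently and uniformly in $[(j-1)n/Q,jn/Q]$, for $1\le j\le Q$. By Kolmogorov's inequality, for large $Q$ and $n$ there is an outcome in which all $t_j$ are good and
\begin{equation}\label{eq:sample}
\int_0^{Jn/Q}f_I(t)\,dt\le\frac nQ\sum_{j\le J}f_I(t_j)+\eps n\qquad\text{for all }I,J.
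\end{equation}
Let $A_j$ be the set of distinct prefixes of the words at time $t_j$, and let $A_0$ be the root. Pass to a subsequence along which this tree, and the information about which current positions are new, do not depend on $n$.

\emph{Step 2. Classes.}
For the current position of $w^i$ at time $t_j$ choose the coefficient $\xi(i,j)$ of level $l$ which has the same letter and whose centre is nearest to the argument. We need one observation.
\begin{quote}
$(*)$ If a position with time at most $n-\sqrt n/2$ visits $\xi(i,j)$, then the $2\ell$ letters starting there agree with those starting at the current position of $w^i$.
\end{quote}
Indeed, just before a first disagreement the two arguments would be within $O(\delta\beta^{-2\ell})$ of each other. This would give an $n$-double argument, contrary to (2).

Passing to a subsequence, the time distance from $t_j$ to the nearest visit of $w^{i'}$ to $\xi(i,j)$ either stays bounded or tends to infinity. In the first case join the vertices of $w^i$ and $w^{i'}$ in $A_j$. The classes are the connected components.

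A class contains at most one word whose current position is new for $I$. To see this, take two words of $I$ in the same class. By $(*)$ they agree for $2\ell-O(1)$ letters, starting at bounded distance from their current positions. By (3) the agreement extends backwards over both current positions. If these positions are aligned, they carry the same $\ell$ letters, so at most one is new. Otherwise one word is behind in the common subword. Its current $\ell$ letters have then appeared earlier in the other word.

\emph{Step 3. Columns.}
Let $B\subset A_i$ be a set of at least two siblings and $I$ the set of words passing through $B$. For $J\ge i$ form a family $F(B,J)$ by removing from these words their longest common prefix $u$ and cutting them at time $Jn/Q$. For $J=Q$ we do not cut.

Let $i\le j\le J$, and suppose the current position of $w^a$ at time $t_j$ is new for $I$. By $(*)$, no earlier position of the family visits $\xi(a,j)$. So this coefficient, with the time $t_j-t_x(u)$, satisfies condition (i) of a certificate. By \eqref{eq:der} its column in (ii) is bounded, and we may assume that it converges. The limit has the following properties.
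\begin{itemize}
\item It does not depend on $J$ and it is a function on $B_j$, by (1).
\item It is supported in the class of $w^a$, because visits at a time distance tending to infinity contribute $o(1)$.
\item It is non-zero at $w^a$, because the later terms in \eqref{eq:der} add up to at most $\rho/(1-\rho)<1$ times the current one.
\end{itemize}
We obtain $f_j(B)=f_I(t_j)$ columns supported in distinct classes. Next take two words of the family with different first letters. By \eqref{eq:trans}, one of the two coefficients of level $l$ at their first positions, with time $0$, gives in the limit a non-constant function on $B$. We are now in the setting of Lemma~\ref{lem:linear}.

Choose a basis of $V_J(B)$ from $\mathbf 1$ and these functions, adapted to $V_i(B)\subset\dots\subset V_J(B)$. For large $n$ it yields a certificate for $F(B,J)$ in which
\[
\sum_a(h-t_a)\ge\frac nQ\sum_{j=i}^J(\dim V_j(B)-1)-O(n/Q).
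\]
The weight of a subword in the complexity differs by $O(2^{-\ell})$ from the duration of the position where it first appears. So $E(F(B,J))\le\int_0^{Jn/Q}f_I+o(n)$, and \eqref{eq:sample} gives
\[
R(F(B,J))\le-\frac nQ\,\Gamma(B,J)+O(\eps n).
\]
By Lemma~\ref{lem:first} the left side is at least $-\eps n$. Hence $\Gamma(B,J)\le O(\eps Q)$ for all $B$ and $J$. Finally $F(A_1,Q)=T$ and
\[
\frac nQ\sum_j\big((1-s)\#A_j-1\big)=-\operatorname{sur}(T)+O(n/Q).
\]
Lemma~\ref{lem:linear} now gives \eqref{eq:goal}. \qed

\section{Large clusters are rare}\label{sec:upper}

Proposition~\ref{prop:tree} has an error $\eps n$, which is too large for an exact gauge. We use it to show that an extremal pile of cylinders splits into two nearly equal parts, neither of which branches before half of the depth. Piles of that shape can be counted much more precisely.

Let $X_n=[c_1n/(n+1),\,1-c_1n/(n+1)]$. An \emph{$N$-cluster of depth $n$} is a point $x$ together with $N$ words $w$, none a prefix of another, such that
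\[
n=\lfloor\max t_x(w)\rfloor,\qquad \max t_x(w)-\min t_x(w)\le D+\frac1{n+1},\qquad x\in\bigcap S_w(X_n).
\]
The conditions become weaker as $n$ decreases. Thus a subset of a cluster is a cluster, and so is the result of removing a common prefix. A cluster is \emph{split} if its first letters are not all equal.

For $N\ge2$ let $Z(N,n)$ be the number of words which belong to a split $N$-cluster of depth $n$. Define $c(N)$ by
\[
e^{-c(N)}=\sum_ne^{-sn}Z(N,n).
\]
Every split $N$-cluster has depth at least $c(N)/s$. By summing over the longest common prefix,
\begin{equation}\label{eq:words}
\#\{\text{words in $N$-clusters of depth }n\}\lesssim e^{sn-c(N)}.
\end{equation}

\begin{prop}\label{prop:upper}
Almost surely $c(N)\gtrsim N^{1/\theta}$ for all large $N$.
\end{prop}

\begin{lemma}\label{lem:half}
Almost surely the following holds for all large $n$ and all $N_1,N_2\ge2$. Consider the split clusters of depth $n$ whose words have exactly two distinct prefixes at time $n/2$, followed by $N_1$ and $N_2$ words. The number of words in such clusters is at most
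\[
n^7(N_1N_2)^2\exp\big((2s-1)n-c(N_1)-c(N_2)\big).
\]
\end{lemma}

\begin{proof}
Condition on all $\xi,\zeta$ and divide the range of $\lambda$ into cubes $I$ of side about $n^{-3}e^{-n/2}$. Let $\mathcal P(I)$ be the set of pairs $(u,v)$ of prefixes which occur for some $\lambda\in I$. Let $\mathcal C_1(I)$ and $\mathcal C_2(I)$ be the sets of suffixes which occur after them for some $\lambda\in I$. The intervals $S_u(X)$ and $S_v(X)$ are within $O(e^{-n/2})$ of each other throughout $I$. So \eqref{eq:prob}, with $\delta\asymp1/n$, gives
\[
\mathbb E\big[e^{-sn}\#\mathcal P(I)\big]\lesssim ne^{-n/2}.
\]

The suffixes $w$ after $u$ form a cluster of depth $n/2+O(1)$ at $y=S_u^{-1}x$. They satisfy its defining conditions with a margin $\gtrsim1/n$. When $\lambda$ varies in $I$ and $y$ is kept fixed, $S_w^{-1}y$ and $t_y(w)$ change by $O(n^{-3})$. So this cluster persists throughout $I$. The same holds for $v$. By \eqref{eq:words}, $\#\mathcal C_i(I)\lesssim e^{sn/2-c(N_i)}$ for \emph{every} $\lambda\in I$.

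For $(u,v)\in\mathcal P(I)$, $w\in\mathcal C_1(I)$ and $w'\in\mathcal C_2(I)$, the conditional probability that $S_{uw}(X)$ meets $S_{vw'}(X)$ is $O(n^3e^{-n/2})$, by \eqref{eq:prob}. Hence the number of words in question, divided by $e^{sn}\#\mathcal C_1(I)\#\mathcal C_2(I)$, has expectation $O(n^4e^{-n})$. Apply Markov's inequality and sum over $n,N_1,N_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Arrange the words of a split cluster of depth $n$ in a binary tree, by resolving multiple branchings in any way. Its internal vertices have heights $n=\tau_1\ge\tau_2\ge\dots$. The $k$ highest vertices are realised by $k+1$ of the words, one of which can be prescribed. So for fixed $k,\eps$ and large $n$, Proposition~\ref{prop:tree} gives
\begin{equation}\label{eq:approx}
\#\Big\{\text{words in split clusters of depth $n$ with }(1-s)\sum_{i\le k}\tau_i\ge L\Big\}\le e^{sn-L+\eps n}.
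\end{equation}
In particular $\tau_k\le n/2$ if $k\ge2/(1-s)$ and $n$ is large. Iterating this shows $N\le n^{O(1)}$. Also $Z(N,n)\le e^{(2s-1+\eps)n}$, by the case $k=1$. Therefore $c(N)\ge N^{2\eta}$ for some $\eta>0$ and all $N\ge N_0$.

Put $\alpha=1/\theta>1$ and $g=2^{\alpha-1}=s/(2s-1)$. We may assume $\eta<\alpha-1$. If the proposition fails, there are arbitrarily large $N$ at which $c(N)/(N^\alpha+N^{\alpha-\eta})$ is finite and smaller than at every $N'\in[N_0,N)$. Fix a large such $N$ and write $c=c(N)$. We obtain a contradiction by showing that the sum defining $e^{-c}$ is less than $e^{-c}$.

Fix $p_*>1/2$ with $p_*^\alpha<1/2$. Call a split $N$-cluster \emph{regular} if both children of the root carry at most $p_*N$ words and $\tau_2<n/2-D-1$.

\emph{Regular clusters.} By the choice of $N$ and by convexity, the two children satisfy
\[
c(N_1)+c(N_2)\ge\frac cg\cdot\frac{1+2^\eta N^{-\eta}}{1+N^{-\eta}}=:c_* .
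\]
By Lemma~\ref{lem:half} such a cluster exists only if $(2s-1)n\ge c_*-O(\log(Nc))$. The total contribution of regular clusters is thus at most
\[
\sum_nn^7N^5e^{-(1-s)n-c_*}\le\exp\big(-gc_*+O(\log(Nc))\big),
\]
where $n$ runs over that range. This is less than $e^{-c}/2$, since $gc_*-c\gtrsim cN^{-\eta}\ge\sqrt c$.

\emph{Irregular clusters.} We claim that there are $k$ and $\eta'>0$, independent of $N$, such that these clusters satisfy
\begin{equation}\label{eq:margin}
(1-s)\sum_{i\le k}\tau_i\ge(1+\eta')c .
\end{equation}
Let $p_v$ be the fraction of the words below a vertex $v$. Fix a small $p_0>0$ and let $\mathcal V=\{v:p_v\ge p_0\}$. The words below $v\in\mathcal V$ give a split cluster, so the height of $v$ satisfies
\begin{equation}\label{eq:height}
\tau_v\ge c(p_vN)/s-O(1)\ge(c/s)\,p_v^\alpha-O(1).
\end{equation}
Choose $k$ with $kp_0^\alpha\ge2s/(1-s)$. If $\#\mathcal V>k$, then \eqref{eq:margin} follows at once. So assume $\#\mathcal V\le k$. For the children $v',v''$ of $v$, convexity gives
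\[
p_v^\alpha-p_{v'}^\alpha-p_{v''}^\alpha\le(1-1/g)\,p_v^\alpha=\frac{1-s}s\,p_v^\alpha .
\]
The left sides telescope, and we get
\begin{equation}\label{eq:tele}
\frac{1-s}s\sum_{v\in\mathcal V}p_v^\alpha\ge1-p_0^{\alpha-1}.
\end{equation}
If a child of the root has $p_v>p_*$, strict convexity improves \eqref{eq:tele} by a positive constant independent of $p_0$. Otherwise some child has $p_v\in[1-p_*,p_*]$ and height at least $n/2-O(1)\ge c/(2s)-O(1)$. This improves \eqref{eq:height} for that child by $(c/s)(1/2-p_*^\alpha)$. In both cases \eqref{eq:margin} follows if $p_0$ is small.

By \eqref{eq:approx}, irregular clusters contribute at most
\[
\sum_n\exp\big(\eps n-\max\{(1+\eta')c,\,(1-s)n\}\big).
\]
For small $\eps$ and large $N$ this is less than $e^{-c}/2$, which gives the contradiction.
\end{proof}

Let $x\in X$ and consider the codings of the points of $\Lambda\cap B(x,e^{-n})$. If $C$ is large, their prefixes $w$ with $t(w)\le n-C/2$ satisfy $x\in S_w([c_1,1-c_1])$. Cut each coding when $t_x$ first reaches $n-C$. This gives an $N$-cluster of depth $n+O(1)$, for some $N$, with
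\begin{equation}\label{eq:ball}
\mu(B(x,e^{-n}))\lesssim Ne^{-sn}.
\end{equation}
Proposition~\ref{prop:upper} gives $N\lesssim n^\theta$. Each $w\in W(t)$ has $\nu[w]\asymp e^{-st}$. Hence, almost surely, for all $t\ge1$ and $x\in X$,
\begin{equation}\label{eq:mult}
\#\{w\in W(t):S_w(X)\cap B(x,e^{-t})\ne\emptyset\}\lesssim t^\theta .
\end{equation}

\section{Doubling a cluster}\label{sec:lower}

\begin{prop}\label{prop:lower}
Almost surely, if the SSP fails, then for all large $n$ and all $x,y\in X$ there are words $u,v$ with $u_1\ne v_1$ such that
\begin{gather*}
t(u)=\frac n{2s-1}+O((\log n)^{35}),\qquad |S_u(x)-S_v(y)|\le e^{-n}|S_u'(x)|,\\
\log|S_u'(x)/S_v'(y)|=O((\log n)^{-2}).
\end{gather*}
\end{prop}

The proof goes in stages $j$, and stage $j$ deals with $n\le2^j$. We use a hierarchy of powers of $j$, whose exact values are not important.

\subsection{Sites, slots and keys}
Let $p$ be the fixed point of $S_1$. Put $r_j=e^{-j^6}$ and let $R=1^{j^7}$. In the estimates for each stage only coefficients of $S_2$ are varied, so we keep track of the set $O(w)$ of arguments of the letters $2$ in $S_w(p)$. The word $R$ decouples words: $O(uRv)$ is within $2^{-j^7}$ of $O(u)\cup O(v)$. Likewise, if $w$ ends with $R$, these arguments hardly change when $p$ is replaced by any point of $X$.

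A \emph{site} of stage $j$ is a point of $r_j\mathbb Z\cap X$ at distance at least $10r_j$ from all $S_w(p)$ with $|w|\le j^3$. A set \emph{avoids} the site if it is at distance at least $10r_j$ from it, and a word $w$ avoids it if $O(w)$ does. Concatenation and the changes of coefficients made below move the relevant points by $o(r_{j+1})$. Each site is used in two consecutive stages only, so these errors do not accumulate. We absorb them by allowing the constant $10$ to decrease slightly, without further mention.

\begin{fact}\label{fact:supply}
Almost surely the following hold for all large $j$.
\begin{enumerate}[(a)]
\item Given at most $e^{2j^2}$ sites of stages $j,j+1$, and $j^5\le t\le3^j$, there are $\gtrsim e^{st}/t$ words in $W(t)$ which avoid these sites and whose intervals are $e^{-t}$-separated.
\item Given at most two such sites, there are $e^{j^4}$ further sites of stage $j$, at distance at least $100r_j$ from each other and from the given ones. Each of them, $z$, has an \emph{address}: a word $\omega$ of length $O(j^5)$ with $|S_\omega(p)-z|\le r_j/2$, which avoids $z$ and the given sites.
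\item For $x\in X$ and $T\in[j^8/2,2j^8]$ there is a \emph{tuner}: a word $w=R2^b1^a$ with $b\le j^3$, $a\ge j^7$ and $\log|S_w'(x)|=-T+O(j^{-2})$. It avoids all sites of stages $j,j+1$.
\end{enumerate}
\end{fact}

\begin{proof}
(a) The arguments of the last $j^3$ letters of a word avoid all sites by definition. The argument of any other letter is within $2^{-j^3}$ of the projection of the corresponding shift of any infinite extension of the word. By \eqref{eq:mult} and the invariance of $\nu$, the words which fail to avoid the sites have total mass $O(te^{2j^2}2^{-j^3/2})=o(1)$. Use \eqref{eq:mult} again to select separated intervals from the rest.

(b) Apply (a) with $t=j^5$. If a proper suffix of a word sends $p$ within $20r_j$ of the image of $p$ under the word, replace the word by that suffix, and repeat. The image of $p$ moves by $O(j^5r_j)$ in total, so the images stay separated. Round them to $r_j\mathbb Z$. Discard the $e^{O(j^3)}$ points which are not sites or are too near the given sites.

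(c) Let $e^{-\chi_i}$ be the modulus of the multiplier of $S_i$ at its fixed point. Vary a coefficient $\zeta$ of high level and letter $2$ whose bump equals $1$ near the fixed point of $S_2$. Then $\chi_2$ has non-zero derivative and $\chi_1$ is constant. So $\chi_2/\chi_1$ has an absolutely continuous law, and almost surely its irrationality exponent is $2$. Consequently $\{b\chi_2:j\le b\le j^3\}$ is $j^{-2}$-dense modulo $\chi_1$ for large $j$. Up to $O(2^{-j})$, the number $-\log|S_w'(x)|$ is $a\chi_1+b\chi_2$ plus a term $O(j^7)$ independent of $a,b$. This gives (c).
\end{proof}

Put $l=j^{16}$. A \emph{slot} $J$ of stage $j$ consists of a site $z$ and a residue class modulo $10$. Its \emph{reserved coefficients} are the $\xi_{l,2,q}$ with $q$ in that class and centre within $r_j$ of $z$. Their bumps have disjoint supports and amplitude $e^{-j^{32}}$. Let $\cS^J$ be the system with these coefficients set to zero.

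A \emph{key} is a word $\kappa$ which avoids $z$ and for which $S_\kappa(p)$ is within $\frac34e^{-l}$ of the centre of a reserved coefficient. By Fact~\ref{fact:supply}(a), each site $z$ with an address $\omega$ belongs to a slot which has at least $e^{sj^{16}-j^8}$ keys
\begin{equation}\label{eq:keys}
\kappa=\omega RwR,\qquad w\in W(j^{16}),
\end{equation}
for distinct reserved coefficients. Such a word remains a key when a word avoiding $z$ is appended.

\subsection{Many translations produce a match}
We say that two maps $F,G$ \emph{match at $(x,y)$ to order $n$}, at stage $j$, if
\[
|F(x)-G(y)|\le e^{-n}|F'(x)|\qquad\text{and}\qquad\log|F'(x)/G'(y)|=O(j^{-2}).
\]

\begin{lemma}\label{lem:spread}
Almost surely the following holds for all large $j$. Let $J$ be a slot of stage $j$ with site $z$, let $z'$ be a site of stage $j+1$, and compute all maps in $\cS^J$. Let $a',a'',b$ be words of length at most $4^j$, where $a''$ and $b$ end with $R$. Let $A$ be an affine map. Assume that the lengths of $S_{a'a''}(X)$ and $AS_b(X)$ differ by a factor at most $j$, and that their distance is at most $j$ times their length.

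For $x,y\in X$ and an integer $1\le n\le2^j$, let $\mathcal T$ be the set of $\tau\in\R$ with the following property. There are words $u,v$, ending with $R$ and avoiding $z,z'$, with $t(u)=n/(2s-1)+O(j^9)$, such that $S_{a'}(S_{a''u}(\cdot)+\tau)$ and $AS_{bv}$ match at $(x,y)$ to order $n$. Then $\mathcal T$ has measure at least $e^{-j^{13}}\|S'_{a''}\|$.
\end{lemma}

\begin{proof}
We prove the estimates with room to spare, so $x,y$ and the coefficients of $A$ can be taken from a grid of mesh $e^{-5^j}$. Then there are $\exp(O(5^j))$ choices of the data. Fix one.

By Fact~\ref{fact:supply}(b) we can select $\lfloor e^{j^2}\rfloor$ sites which are avoided by $a'a''$, by $b$ and by all their own addresses. Indeed, the two words exclude $O(4^j)$ sites, and each address excludes $O(j^5)$. The addresses avoid $z,z'$ too. Coefficients of level $j^6$ move points by $o(r_{j+1})$, so the selection can be made without knowing them. Condition on everything except the coefficients $\zeta$ of level $j^6$ and letter $2$ centred at the selected sites. The maps
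\[
F_1=S_{a'}^{-1}AS_b/\|S'_{a''}\|,\qquad F_2=S_{a''}/\|S_{a''}'\|
\]
are now fixed on $X$. They satisfy $1/j\lesssim|F_i'|\lesssim j$ and $|F_i''|\lesssim|F_i'|$.

Let $h=(n+j^9)/(2s-1)+O(1)$. By Fact~\ref{fact:supply}(a) there is a set $\mathcal W$ of $M\gtrsim e^{sh}/h$ words with $t(w)=h+O(1)$ which avoid $z,z'$ and the selected sites, and for which the intervals $S_{wR}(X)$ are $e^{-h}$-separated. By \eqref{eq:mult},
\begin{equation}\label{eq:frost}
\text{an interval of length $d\ge e^{-h}$ meets at most $e^{3j}d^{s_0}M$ of these intervals.}
\end{equation}
These properties do not involve the unconditioned coefficients. So it is enough to bound the conditional probability of failure when such a set exists.

Fix a selected site with address $\omega$ and coefficient $\zeta$. For $w\in\mathcal W$ append tuners to $w$ and to $2\omega Rw$. We obtain words $u_w$ and $v_w$ such that both $|(F_2S_{u_w})'(x)|$ and $|(F_1S_{v_w})'(y)|$ equal $\exp(-h-j^8+O(j^{-2}))$, for every $\zeta$. Put $\eta=e^{-h-j^8-n-j}$. The $\eta$-neighbourhood of the $M^2$ numbers
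\[
F_1(S_{v_w}(y))-F_2(S_{u_{w'}}(x)),\qquad w,w'\in\mathcal W,
\]
is contained in $\mathcal T/\|S'_{a''}\|$.

We count the pairs of these numbers which are within $2\eta$ of each other. If they have the same $w$, they have the same $w'$. Otherwise let $d$ be the distance between the two intervals $S_{wR}(X)$. Where the bump equals $1$,
\[
\partial_\zeta\partial_x(F_1\circ S_2)=e^{-j^{12}}\big(F_1'/r_j+O(|F_1''|)\big).
\]
So the difference of the two numbers is monotone in $\zeta$, with derivative at least $e^{-2j^{12}}d$ in modulus. It is smaller than $2\eta$ with probability $O(\eta e^{2j^{12}}/d)$. Moreover this is possible only if the two intervals $S_{w'R}(X)$ are within distance $d$. By \eqref{eq:frost}, the expected number of close pairs is at most
\[
M^2+O\Big(\eta M^4e^{2j^{12}+6j}\sum_{d\le1\text{ dyadic}}d^{2s_0-1}\Big)\le\eta M^4e^{3j^{12}}.
\]
Here we used $\eta M^2\ge1$, which follows from the choice of $h$. By the Markov and Cauchy--Schwarz inequalities, with probability at least $1/2$ the $\eta$-neighbourhood has measure $\gtrsim e^{-3j^{12}}$.

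For different selected sites these events depend on different coefficients. All of them fail with probability at most $2^{-\lfloor e^{j^2}\rfloor}$. This is summable over the data and over $j$.
\end{proof}

\subsection{From one stage to the next}
Let $a,b$ be words with $a_1\ne b_1$ and $|t(a)-t(b)|\le2D$, whose intervals are at distance $O(e^{-t(a)})$. Write $a=a^\circ a^*$ and $b=b^\circ b^*$, where $a^*,b^*$ consist of the last $3^j$ letters, or of the whole word if it is shorter. On the relevant intervals $S_{a^\circ}$ and $S_{b^\circ}$ are affine up to a relative error $O(2^{-3^j})$ in $\mathcal C^1$. This is far below the precision of a match of order $n\le2^j$ by the words used below. So we may replace the pair $(S_a,S_b)$ by a \emph{truncated pair} $(S_{a^*},AS_{b^*})$ with $A$ affine.

\begin{definition}
An \texttt{attempt} for $(a,b)$ and a slot $J$ of stage $j$ with site $z$ is a triple of words $(u,\kappa,v)$, where $\kappa$ is a key, such that
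\begin{enumerate}
\item[(A1)] $t(u)\le j^{35}$, \ $t(\kappa)\le j^{32}-j^{31}$ \ and \ $t(v)\le t(u)+j^{32}-j^{31}$;
\item[(A2)] the arguments listed in $O(a^*u2\kappa)$ and $O(b^*v)$ avoid $z$, except for the argument $S_\kappa(p)$ of the displayed letter $2$;
\item[(A3)] $|S_{au}(S^J_{2\kappa}(p))-S_{bv}(p)|\le\exp(-t(au)-j^{32}-j^{31})$.
\end{enumerate}
The pair $(a,b)$ is \texttt{$j$-rich} if, for some slot, it has at least $e^{j^{14}}$ attempts whose keys belong to distinct reserved coefficients.
\end{definition}

\begin{lemma}\label{lem:hit}
Almost surely the following holds for all large $j$. Every $j$-rich pair $(a,b)$ is $(j+1)$-rich. Moreover, for all $x,y\in X$ and $1\le n\le2^j$ there are words $U,V$ with
\[
t(U)=\frac n{2s-1}+O(j^{35})
\]
such that $S_{aU}$ and $S_{bV}$ match at $(x,y)$ to order $n$.
\end{lemma}

\begin{proof}
Fix a truncated pair, a slot $J$, a site $z'$ of stage $j+1$, and $x,y,n$. Take the real data from a grid as before, and relax the inequalities in the definition of an attempt by constant factors and additive constants. There are $\exp(O(5^j))$ choices. Condition on $\cS^J$. Assume that the conclusion of Lemma~\ref{lem:spread} holds for $J$. Assume also that the truncated pair has $e^{j^{14}}/2$ attempts, for distinct reserved coefficients, in which all the arguments in (A2) avoid $z'$. By (A2), these assumptions can be checked in $\cS^J$.

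Consider one attempt. Append letters $1$ to $\kappa$ until $t(2\kappa)=j^{32}+j+O(1)$, and to $v$ until the two intervals have comparable lengths. By (A1) both words now end with $R$. By (A3), Lemma~\ref{lem:spread} applies to the words $a^*u$, $2\kappa$ and $b^*v$. The set $\mathcal T$ lies in $[-e^{-j^{32}},e^{-j^{32}}]$. The only effect of the reserved coefficients on the maps in that lemma is to insert the translation $\tau=e^{-j^{32}}\xi$, where $\xi$ is the coefficient of the key. So the attempt gives a match with probability at least $e^{-2j^{13}}$, independently of the other attempts. All attempts fail with probability at most
\[
\exp\big(-\tfrac12e^{j^{14}-2j^{13}}\big),
\]
which is summable over the data and over $j$.

Thus almost surely, for large $j$, every set of data satisfying our assumptions has a match. The resulting words $U,V$ end with $R$, the words $a^*U$ and $b^*V$ avoid $z'$, and
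\begin{equation}\label{eq:length}
0\le t(U)-\frac n{2s-1}\le j^{35}+2j^{32}.
\end{equation}

Now let $(a,b)$ be $j$-rich. Each attempt has $O(3^j)$ arguments in (A2). The letters of $a,b$ at distance between $3^j$ and $3^{j+1}$ from the end have $O(3^j)$ further arguments, which are independent of what is appended up to $2^{-3^j}$. By Fact~\ref{fact:supply}(b) at stage $j+1$ and averaging, there is a site $z'$ with an address which is avoided by these further arguments and by half of the attempts. This proves the assertion about matches.

Take a slot $J'$ at $z'$ with the keys \eqref{eq:keys}. For each key $\kappa'$ use a match with $x=S^{J'}_{2\kappa'}(p)$, $y=p$ and $n=j^{33}$. By \eqref{eq:length}, $t(U)\le(j+1)^{35}$, and $t(V)=t(U)+O(1)$. So $(U,\kappa',V)$ is an attempt of stage $j+1$. Hence $(a,b)$ is $(j+1)$-rich.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}
Fix a large $j$. Let $\mathcal N$ be the event that $s_0<s<s_1$, the SSP fails, the conclusions of Fact~\ref{fact:supply} and Lemmas~\ref{lem:spread} and \ref{lem:hit} hold at all stages from $j$ on, and no pair is $j$-rich. It suffices to show $\mathbb P(\mathcal N)=0$. Indeed, then almost every system without the SSP has one pair $(a,b)$ which is rich at all large stages. The proposition follows from Lemma~\ref{lem:hit} at stage $\lceil\log_2n\rceil$.

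Fix all $\xi,\zeta$. We show that no $\lambda\in\mathcal N$ in the interior of its range is a density point of $\mathcal N$. Some point of $\Lambda$ has two codings with different first letters. Let $a,b\in W(t)$ be prefixes of these codings, where $t\to\infty$ while $j$ stays fixed.

Choose a site $z$, with an address $\omega$, which is avoided by $a^*$ and $b^*$. Take a slot $J$ at $z$ with the keys \eqref{eq:keys}. Let $\mathcal W\subset W(j^{16})$ be given by Fact~\ref{fact:supply}(a) for the site $z$. Let $v_0$ be a power of the letter $1$ with $t(v_0)=t(R2\omega R)+O(1)$. Finally put
\[
n=\lfloor(2s-1)\vartheta j^{32}\rfloor,\qquad \vartheta=\tfrac12\big(1+\tfrac1{2s}\big),\qquad\text{so that }\ \vartheta<1<2s\vartheta .
\]

For a key $\kappa$ and $w\in\mathcal W$ apply Lemma~\ref{lem:spread} to the truncated pair, with $x=y=p$, with $a'$ empty, and with the words $a^*R2\kappa$ and $b^*v_0wR$. Since $a'$ is empty, we may translate $A$ to meet the assumption on the distance. Returning to the scale of $(S_a,S_b)$, we obtain a set $\mathcal T(\kappa,w)$ of measure at least $\exp(-t-j^{16}-2j^{13})$. For each $\tau$ in this set there are $u,v$ such that
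\[
(R,\ \kappa u,\ v_0wRv)
\]
is an attempt after $S_a$ is replaced by $S_a+\tau$. Here (A1) holds because $\vartheta<1$, and (A3) holds because $2s\vartheta>1$. Both hold with room to spare.

All the sets $\mathcal T(\kappa,w)$ lie within $O(e^{-t})$ of $0$. For a fixed $\kappa$ they are disjoint, because the intervals of the words in $\mathcal W$ are separated. Their measures add up to at least $\exp(-t+(2s-1)j^{16}-3j^{13})$. So some $\tau=O(e^{-t})$ works for at least $e^{j^{14}}$ keys at once.

By \eqref{eq:trans}, we can move $\lambda$ by $O(e^{-t})$ so that $S_a(0)-S_b(0)$ increases by $\tau$. Such a move changes $S_a'$ and $S_b'$ by a factor $1+O(te^{-t})$. The other conditions on the attempts involve words of bounded length and change by $o(1)$. So $(a,b)$ is $j$-rich at the new parameter, and on a ball of radius $c'e^{-t}$ around it, where $c'>0$ does not depend on $t$. This ball misses $\mathcal N$. Hence $\lambda$ is not a density point, and $\mathbb P(\mathcal N)=0$ by Fubini's theorem. \qed

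\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:end}

Suppose $s<1/2-\eps$. By \eqref{eq:prob}, on this event the expected number of pairs in $W(n)$ with different first letters and intersecting intervals is $O(ne^{-2\eps n})$. So the SSP holds almost surely when $s<1/2$.

From now on let $1/2<s<1$. Letting $s_0\downarrow1/2$ and $s_1\uparrow1$ along sequences, we may assume all the almost sure statements above. Until the proof of the corollary, we assume that the SSP fails.

\subsection{The growth of the overlaps}
Put $x_0=p$ and $T_0=0$, and fix a large $i_0$. Given $x_i$ and $T_i$, apply Proposition~\ref{prop:lower} with $x=y=x_i$ and $n=\lceil T_i\rceil+i+i_0$ to get words $u^{i+1},v^{i+1}$. Set
\[
x_{i+1}=S_{u^{i+1}}(x_i),\qquad T_{i+1}=T_i-\log|S_{u^{i+1}}'(x_i)| .
\]
Then $T_{i+1}=\frac{2s}{2s-1}T_i+O(i+\log^{35}(2+T_i))$. If $i_0$ is large, $T_i$ grows at least geometrically, so the errors are relatively summable. Therefore
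\[
T_i\asymp\Big(\frac{2s}{2s-1}\Big)^i,\qquad\text{that is,}\qquad T_i^\theta\asymp2^i .
\]

Let $\mathcal C_i$ consist of the $2^i$ words $w^i\dots w^1$ with $w^k\in\{u^k,v^k\}$. None of them is a prefix of another. Put
\[
d_i=e^{T_i}\max_{w\in\mathcal C_i}|S_w(p)-x_i|,\qquad e_i=\max_{w\in\mathcal C_i}\big|\log|S_w'(p)|+T_i\big| .
\]
By Proposition~\ref{prop:lower} and bounded distortion,
\[
d_{i+1}\le d_ie^{\eps_i}+e^{-i},\qquad e_{i+1}\le e_i+\eps_i,\qquad\text{where }\eps_i=O(i^{-2}+d_ie^{-T_i}).
\]
The maps contract by a factor at least $2$, so $d_ie^{-T_i}=O(2^{-i})$. Thus $\sum\eps_i<\infty$, and $d_i,e_i$ are bounded. We conclude that
\begin{equation}\label{eq:pile}
t(w)=T_i+O(1)\quad\text{and}\quad S_w(X)\subset B(x_i,Ce^{-T_i})\qquad\text{for all }w\in\mathcal C_i .
\end{equation}

Distinct words give distinct maps on $\Lambda$, since a coincidence could be iterated to contradict \eqref{eq:mult}. Given a small $r$, take the largest $i$ with $e^{-T_i}\ge Cr$, and prefix the words of $\mathcal C_i$ by a common word which brings their sizes to a large constant multiple of $r$. Extend each of them to a cylinder of size about $r$. By \eqref{eq:pile} and the pigeonhole principle, some $x\in\Lambda$ has $\#\Phi(x,r)\gtrsim2^i\asymp(\log(1/r))^\theta$. The reverse inequality follows from \eqref{eq:mult}.

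\subsection{The measure is positive}
Let $N_n=\lceil C(\log n)^\theta\rceil$, where $C$ is so large that $c(N_n)\ge2\log n$ for large $n$. By \eqref{eq:words}, the sequences with a prefix in an $N_n$-cluster of depth $n+O(1)$ have $\nu$-measure $O(n^{-2})$. The cluster in \eqref{eq:ball} contains a prefix of every coding of $x$. So by the Borel--Cantelli lemma,
\[
\limsup_{r\to0}\frac{\mu(B(x,r))}{\varphi(r)}\le C'\qquad\text{for $\mu$-almost every }x .
\]
The mass distribution principle gives $\cH^\varphi(\Lambda)>0$.

\subsection{The measure is finite}
Fix a large $i$ and a word $w\in\mathcal C_i$, and put $L=\lceil e^{3T_i}\rceil$. By the Gibbs property, the sequences whose first $L$ letters do not contain $w$ have $\nu$-measure at most
\[
(1-c'e^{-sT_i})^{\lfloor L/|w|\rfloor}\le\exp(-e^{T_i}).
\]
Cover their projection by the corresponding cylinders of length $L$. The $\varphi$-sum of this cover is $O(T_i^\theta\exp(-e^{T_i}))$.

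Every other point $x\in\Lambda$ has a coding beginning with some $uw$, where $|uw|\le L$. Let $r=Ce^{-t(uw)}$. By \eqref{eq:pile}, $B(x,r)$ contains $S_{uw'}(X)$ for all $w'\in\mathcal C_i$. Since $\log\log(1/r)\lesssim T_i$,
\[
\mu(B(x,r))\gtrsim2^ir^s\gtrsim\varphi(r).
\]
By the $5r$-covering lemma, these points can be covered by balls of radii $O(e^{-T_i})$ whose $\varphi$-sum is bounded independently of $i$. Letting $i\to\infty$ gives $\cH^\varphi(\Lambda)<\infty$. This proves Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor:main}}
Suppose a point has $k\ge2$ codings. Removing their common prefix gives $k$-trees of every large depth $n$, with surplus $(1-(1-s)k)n+O(1)$. So $k\le1/(1-s)$ by Proposition~\ref{prop:tree}.

By \eqref{eq:mult}, a ball of radius $R$ meets $O((\log(1/R))^\theta)$ cylinders of size about $R$. Each is covered by $O((R/r)^s)$ cylinders of size about $r$. This gives the covering estimate. By Theorem~\ref{thm:main}, $\dim_{\rm H}\Lambda=s$, so the Assouad spectrum equals $s$. If the SSP fails, then so does the WSP, and Theorem~\ref{thm:AKT} gives $\dim_{\rm A}\Lambda=1$. \qed

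\end{document}
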